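\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\var}{var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\V{\mathbf V}\def\X{\mathbf X}\def\Y{\mathbf Y}\def\Z{\mathbf Z}
\def\M{\mathbf M}\def\D{\mathbf D}\def\G{\mathbf G}\def\K{\mathbf K}
\def\A{\mathbf A}\def\E{\mathbf E}\def\e{\approx}

\begin{document}

\title{Varieties of monoids with a modular subvariety lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all varieties of monoids whose subvariety lattice is modular, with no restriction on subgroups. Every such lattice turns out to be Arguesian.
\end{abstract}

\maketitle

\section{Background and overview}

Call a variety $\V$ \emph{modular} or \emph{distributive} if its subvariety lattice $\mathfrak L(\V)$ has that property. In 1971, Evans~\cite{Ev} asked for a description of the modular varieties of semigroups, and Volkov~\cite{Vo} obtained one two decades later. The corresponding problem for monoids is Problem~6.9 of the survey~\cite{GLV}.

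Work on monoids has so far concentrated on stronger conditions. Gusev and Vernikov~\cite{GV} found the non-group varieties whose subvarieties form a chain. Gusev~\cite{G1,G2,G3} then found the distributive varieties of aperiodic monoids. Some restriction on subgroups is natural there, since continuum many group varieties have just three subvarieties~\cite{Ko}. Modularity meets no such obstacle, because the lattice of completely regular varieties is Arguesian~\cite{Pa,PR}; see~\cite{GLV} for the passage to monoids. Outside that class, the first modular non-distributive variety was found by Gusev and Lee~\cite{GL}.

We solve the problem for arbitrary varieties of monoids. As a consequence, no monoid variety has a modular non-Arguesian subvariety lattice, which answers~\cite[Question~6.14]{GLV}.

We use the classifications in~\cite{G3,GV}, and several of our methods have precedents. The use of stable sets of words to violate the modular law follows~\cite{G0,G1,G2,G3}. In particular, Section~\ref{S:long} develops the four-word argument of~\cite[Proposition~5.2]{G3}. For the identities $\sigma_2,\sigma_3$ below, the reduction to two multiple letters is due to Lee~\cite{Le}. The depth of a letter comes from~\cite{GV}.

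Section~2 states the result and Section~3 collects preliminaries. Section~4 breaks identities into elementary ones. Section~5 gives the obstructions to modularity, and Section~6 proves the theorem.

\section{The main result}

A letter is \emph{simple} in a word if it occurs once, and \emph{multiple} if it occurs more often. The simple letters cut the word into possibly empty \emph{blocks}. We write $\V\Gamma$ for the subvariety of $\V$ defined by a set $\Gamma$ of identities, and a superscript $\delta$ denotes the dual. Throughout, $n\ge2$.

In the following systems $p,q,r,r'$ range over words. The \emph{segment}, that is, $r$ or $rr'$, must contain no simple letter of the left-hand side.
\begin{align*}
\Sigma&:\ p\,yz\,q\e p\,zy\,q,\quad\text{where $p$ or $q$ has a factor $yrz$ or $zry$};\\
\Sigma_n&:\ p\,x^nyxzx^n\,q\e p\,x^{n+1}zx^{n-1}yx^{n+1}\,q,\quad\text{under the same condition};\\
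\Lambda&:\ p\,xrx\,q\e p\,x^2r\,q;\qquad\qquad \Psi_n:\ p\,xrr'x\,q\e p\,xrx^nr'x\,q.
\end{align*}
The system $\Theta$ consists of all identities $p\,x^2rx\,q\e p\,x^3r\,q$, and of all $p\,xy\,q\e p\,yx\,q$ in which $y$ occurs at least three times and $x$ occurs exactly twice, in one block. We also need the identities
\begin{gather}
x^{n+1}y^{n+1}\e y^{n+1}x^{n+1},\label{com}\\
xyx\e xyx^{n+1},\label{right}\\
\sigma_1:\ xysxty\e yxsxty,\quad \sigma_2:\ xsytxy\e xsytyx,\quad \sigma_3:\ xsxyty\e xsyxty,\notag\\
\eta:\ x^{n+1}yty\e x^{n+1}yx^nty,\qquad \eta':\ yx^{n+1}ty\e x^nyx^{n+1}ty,\notag\\
\mu:\ x^ntsx^n\e x^ntx^nsx^n,\qquad \rho_k:\ x^{n+k}yx^nty\e x^nyx^{n+k}ty,\notag\\
\tau_k[w]:\ x^nyx^kzx^n\,w\e x^{n+k}zx^{k(n-1)}yx^{n+k}\,w.\notag
\end{gather}
For a divisor $m>1$ of $n$, let $\pi$ range over the maximal prime powers dividing $m$, and put
\begin{align*}
\G_n&:=\var\{\eqref{com},\eqref{right},\ x^ny\e yx^n\},\\
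\K_n&:=\var\{\eqref{com},\eqref{right},\ x^2y\e x^2yx^n\},\\
\A_n&:=\var\{\Sigma,\Sigma_n,\Psi_n,\eqref{com},\ xtxsx\e x^{n+1}tx^{n+1}sx^{n+1}\},\\
\E_{n,m}&:=\var\{\Sigma,\Psi_n,\eqref{com},\eqref{right},\ \rho_m,\ \tau_\pi[tyszt'y]\}.
\end{align*}

If $x,y$ are the only multiple letters of $w$, let $w^{xy}$ result from sorting each block into the form $x^ay^b$. Let $s(w)$ be the identity $w^{xy}\e w^{yx}$. A word $p$ whose only multiple letter is $x$ is \emph{mobile} in a variety if the variety satisfies $s(w)$ whenever
\begin{itemize}
\item $y$ occurs exactly twice in $w$, in different blocks, and
\item the non-zero numbers of occurrences of $x$ in successive blocks are the same for $w$ as for $p$.
\end{itemize}
Up to equivalence, these are finitely many identities. The table below has three rows. The identities $xtx\e x^2t$ and $xtx\e tx^2$ are additional tests of every row.
\[
\begin{array}{c|l|l}
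&\text{base}&\text{tests}\\\hline
1&x^2tx\e xtx^2&xtx^2\e x^3t,\ \ xtx^2\e tx^3,\ \ xtxsx\e xtsx^2\\
2&x^2tx\e x^3t&xtx^2\e x^3t,\ \ xtx^2\e tx^3,\ \ xtxsx\e xtx^2s\\
3&x^2tx\e tx^3,\ xtx^2\e x^3t&
\end{array}
\]

\begin{theorem}\label{main}
A variety of monoids is modular if and only if it, or its dual, is a variety $\V$ of one of the following kinds.
\begin{itemize}
\item[(a)] $\V$ is completely regular.
\item[(b)] $\V\subseteq\D\vee\G_n$, where $\D$ is a distributive variety that satisfies $x^2\e x^3$ but not $x\e x^2$.
\item[(c)] $\V$ is contained in $\K_n$, $\A_n$, $\E_{n,m}\Sigma_n$, $\E_{n,m}\{\mu,\eta\}$ or $\E_{n,m}\{\mu,\eta'\}$.
\item[(d)] $\V$ has the following four properties:
\begin{itemize}
\item[(d1)] it satisfies $\{\sigma_2,\sigma_3\}$, $\Sigma\cup\Lambda$, $\Sigma\cup\Theta\cup\{\sigma_3\}$, or the dual of one of these;
\item[(d2)] it satisfies $x^ky\e yx^k$ and $x^{k+1}y\e yx^{k+1}$ for some $k\ge1$;
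\item[(d3)] it satisfies the base of some row of the table;
\item[(d4)] for each test $p\e q$ of that row which fails in $\V$, the word $p$ is mobile in $\V\{p\e q\}$.
\end{itemize}
\end{itemize}
\end{theorem}

The varieties $\D$ in (b) are known. Up to duality, it suffices to take $\D_1,\dots,\D_{15}$, $\mathbf P_2$ and $\mathbf R_2$ from~\cite[Theorem~2.1]{G3}. Condition (d4) involves a fixed finite set of identities.

As usual, $M(W)$ is the monoid of factors of the words in $W$, with a zero.

\begin{corollary}\label{cor}
Let $\V$ be a modular variety of monoids. Then $\mathfrak L(\V)$ is Arguesian. If $\V$ is not completely regular, then $\mathfrak L(\V)$ lies in the lattice variety generated by the diamond $M_3$, and it is distributive if and only if $M(x^2y,yx^2)\notin\V$.
\end{corollary}

\section{Preliminaries}

\subsection{Words and deduction}

A \emph{step} by $u\e v$ replaces a factor $\phi(u)$ with $\phi(v)$, or conversely, for a substitution $\phi$. A set of words is \emph{stable} for a variety, or for a set of identities, if the corresponding steps preserve it. A word that forms a stable set by itself is an \emph{isoterm}. A set stable for $\X$ and for $\Y$ is stable for $\X\wedge\Y$. The intersection of an $\X$-stable set with a $\Y$-stable set is stable for $\X\vee\Y$. A variety contains $M(W)$ exactly when all words of $W$ are isoterms~\cite[Lemma~3.3]{Ja}.

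Let $\M$ be generated by $M(xy)$. A variety not containing $\M$ is commutative or completely regular~\cite[Section~2]{GV}. Varieties are assumed to contain $\M$ unless the context says otherwise. The two sides of an identity then have the same multiple letters and the same sequence of simple letters, so their blocks correspond. In an identity we may \emph{merge} adjacent blocks by deleting a simple letter. We may also insert the same word at the beginning, or at the end, of corresponding blocks.

The \emph{projection} of a word to some of its multiple letters retains these and all simple letters. A \emph{profile} is a word with one multiple letter, and its \emph{degree} is the number of occurrences of that letter. An identity between profiles applies to any word in which the occurrences of the letter in each block are adjacent. In particular, $w^{xy}\e v^{xy}$ holds whenever $w$ and $v$ have equivalent profiles for both $x$ and $y$. The variety $\V^\sigma:=\V\{\sigma_1,\sigma_2,\sigma_3\}$ satisfies the same profile identities as $\V$. Put $\V^\circ:=\V\{x^2\e x^3\}$.

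We record three observations.
\begin{itemize}
\item[(O1)] Let two profiles with the same simple letters occupy different sets of $j\ge2$ blocks. Then some simple letter separates the $i$th and $(i+1)$st occupied blocks of one profile but not of the other. So we can merge down to $j$ blocks in such a way that exactly one of the profiles has an empty block.
\item[(O2)] Call a word in $x,y$ \emph{mixed} if both letters are multiple and it is not in $x^+y^+\cup y^+x^+$. Mixed words with the same numbers of occurrences are connected by adjacent transpositions through mixed words. Each such transposition is an identity of $\Sigma$ with empty segment.
\item[(O3)] The identity $\sigma_3$ interchanges an adjacent non-first and non-last occurrence. Hence it identifies words that have the same profiles and, in each block, the same order of first occurrences and the same order of last occurrences.
\end{itemize}

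\begin{lemma}\label{interval}
If all completely regular subvarieties of $\V$ are commutative, then $\mathfrak L(\V)$ embeds in the product of $[\M,\V]$ and a distributive lattice.
\end{lemma}

\begin{proof}
The commutative varieties form a distributive lattice~\cite{He}. Passing to the largest commutative subvariety is a homomorphism, since that subvariety records just the identities $x^a\e x^b$. Recording whether $\X$ is commutative is a homomorphism, since non-commutativity means $\M\subseteq\X$.

The map $\X\mapsto\X\vee\M$ preserves meets. Indeed, we may assume that one of the two varieties is commutative. Both varieties to be compared then contain $\M$ and satisfy $x^2y\e xyx\e yx^2$, so they are determined by their identities $x^a\e x^b$. The three maps separate subvarieties.
\end{proof}

\subsection{Varieties of index two}

A variety has \emph{index two} if it satisfies $x^2\e x^{n+2}$ for some $n$, which we then fix. Otherwise $x^2$ is an isoterm. The \emph{period} is the least $k>0$ with $x^n\e x^{n+k}$. An occurrence of $x$ is \emph{pumpable} if it may be replaced by $x^{n+1}$.

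Whether $x^n$ may be inserted at a given end of a given block depends only on the equivalence class of the word. If a profile confined to one block is equivalent to one that occupies a later block, then substituting $x^n$ for $x$ and multiplying gives
\begin{equation}\label{ext}
x^2t\e x^2tx^n.
\end{equation}
We say that (H) holds if $x^2yx\e x^2yx^{n+1}$ or its dual holds.

\begin{lemma}\label{one}
Let $\X$ have index two and satisfy \textup{(H)}. If equivalent profiles $p,q$ differ in a block, then $x^n$ may be inserted in that block. Consequently $p\e q$ follows from such insertions and from identities $x^n\e x^{n+k}$ and $x^{n+k}tx^n\e x^ntx^{n+k}$ valid in $\X$.
\end{lemma}

\begin{proof}
Assume $x^2yx\e x^2yx^{n+1}$ and take the first block where the claim fails. The exponents there are, say, $0$ in $p$ and $1$ in $q$. By (H), no earlier block admits the insertion, so the earlier blocks agree.

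Suppose a later block admits it. Inserting and merging, we obtain $utx^c\e uxtx^d$ with $c,d\ge2$. Iteration puts a square before $t$, so $utx^c\e ux^ntx^c$. This applies to $p$, a contradiction.

Hence all profiles equivalent to $p$ have exponents at most $1$. Merge the empty blocks of $p$ with occupied ones. The resulting identity still applies to $p$, so $\deg q\le\deg p$, and equality holds by symmetry. Now (O1) produces an equivalent profile with a square, again a contradiction.

For the last assertion, let $k$ be the change in the total number of occurrences, or in the number before a simple letter. Merging and multiplying by $x^n$ give the corresponding identity.
\end{proof}

\subsection{Generic identities}

An occurrence of a multiple letter is \emph{opening} [\emph{closing}] if it is the first [last] occurrence and the only one in its block. In index two, \emph{powers spread to the right} if $\eta$ and $ytx^{n+1}y\e ytx^{n+1}yx^n$ hold. Then $x^n$ may be inserted anywhere in a block after a pumpable $x$. Spreading to the left is dual. Under \eqref{com} and \eqref{right}, the two properties amount to $\eta$ and $\eta'$.

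An identity of $\Sigma$, $\Sigma_n$, $\Lambda$ or $\Psi_n$ is \emph{generic} for $\V$ if its segment is a product of factors in distinct new letters, of the following kinds:
\begin{itemize}
\item letters with exactly one further occurrence, which forms a block by itself;
\item powers $c^{n+1}$ of letters occurring nowhere else.
\end{itemize}
Powers are admitted only if $\V$ has index two and powers spread in neither direction. Each displayed factor, and also $yrz$ or $zry$, must be a whole block, and there must be no other multiple letters. We usually omit the surrounding blocks when writing such an identity. Adding letters to its segment makes it stronger.

\begin{lemma}\label{generic}
\textup{(i)} If $\V$ satisfies the generic identities of $\Lambda$ or of $\Psi_n$, it satisfies that system.

\textup{(ii)} The same holds for $\Sigma$ if $\V$ satisfies $\Lambda$, $\Lambda^\delta$ or $\Psi_n$, and for $\Sigma_n$ if $\V$ satisfies $\Sigma$ and $\Psi_n$.

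\textup{(iii)} The identities $\sigma_3$ and $ytx^2y\e ytyx^2$ imply $\Lambda$.
\end{lemma}

\begin{proof}
We may assume that the segment avoids the displayed letters. (For $\Sigma_n$, if it contains $x$, then $\Sigma$ applies.) If no letter repeats in the segment, the identity is an instance of a generic one. We induct on the number of repeated letters.

Let $c$ be one of them. In the case of $\Lambda$, induction lets us gather the occurrences of $c$ and move all but one past the end of the segment. Apply the identity and move them back.

In the case of $\Psi_n$, induction makes every occurrence of a repeated letter in the segment pumpable. If powers are admitted, pumping gives an instance of a generic identity. Otherwise spreading supplies as many outside occurrences as needed. This proves (i), and the same moves prove (ii).

For (iii), $\sigma_3$ turns a generic $xrx$ into $r_1x^2r_2$, with $r_1$ closing and $r_2$ opening. Move $x^2$ to the left and restore $r$.
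\end{proof}

\subsection{Known results}

Simple letters have \emph{depth} $0$. The depth of a multiple letter is one more than the least depth of a letter whose first occurrence lies between its first two occurrences. It is infinite if there is no such letter.

\begin{proposition}\label{known}
\textup{(i) \cite[Theorem~2.1]{G3}} The varieties $\E_{n,m}^\circ$, $\A_n^\circ$ and $\var\{\sigma_1,\sigma_2,\sigma_3,\ x^2\e x^3,\ x^2yx\e x^2yx^2\}$ are distributive, being contained in $\D_2$, $\D_{11}$ and $\D_9$. Each $\D$ in Theorem~\textup{\ref{main}(b)} satisfies $(xy)^2\e(yx)^2$.

\textup{(ii) \cite[Proposition~6.1]{GV}} The interval $[\M,\K_n^\circ]$ is a chain. Each proper member is defined within $\K_n^\circ$ by an identity that inserts a square immediately before a first occurrence, or by an identity $xyw\e yxw$ in which $x$ and $y$ have the same finite depth on both sides.

\textup{(iii) \cite{SS}} A periodic semigroup variety that omits the five-element Brandt semigroup consists of semilattices of nil-extensions of completely simple semigroups.\qed
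\end{proposition}

In (ii), the second kind comprises the identities $\alpha_k$ of~\cite{GV}. Its identities $\beta_k,\gamma_k,\delta_k^m$ are equivalent within $\K_n^\circ$ to identities of the first kind.

\section{Elementary identities}

\subsection{The systems in \textup{(d)}}

\begin{lemma}\label{local}
Let $\X$ satisfy \textup{(d1)}, and also \textup{(d2)} if the system involves $\Theta$. Every word $w$ with two multiple letters is equivalent to $w^{xy}$ or $w^{yx}$. Every identity of $\X$ follows from the system together with the profile identities and identities $s(w)$ of $\X$. If the profile of $x$ in $w$ is mobile, then $s(w)$ holds.
\end{lemma}

\begin{proof}
The identities $\sigma_2,\sigma_3$ imply $\Lambda$ and interchange any adjacent occurrences of multiple letters that are not both first. Under $\Sigma$, letters that share two blocks commute in both. In a single shared block, use $\Lambda$, or $\sigma_3$ and (O2). This gives the first assertion.

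For the last assertion, move the occurrences of $y$ past the power of $x$ one at a time. Each move is an instance of an identity in which $y$ occurs twice.

Now let $\X$ satisfy $u\e v$. If $\Lambda$ or $\Lambda^\delta$ holds, gather each letter in each block and make the profiles equal. Take adjacent powers $x^ay^b$ in $u$ that are inverted in $v$. Either the system interchanges them, or the projection to $x,y$ gives an identity $s(w)$ that does. Induct on the number of inversions.

It remains to treat $\Sigma\cup\Theta\cup\{\sigma_3\}$ when $\Lambda$ and $\Lambda^\delta$ fail. Call a letter \emph{double} if it occurs exactly twice, in one block. By Lemma~\ref{generic}(iii), the identity $ytx^2y\e ytyx^2$ and its dual fail. In view of (d2), the profile of a double letter cannot change. Any other letter can be gathered by $\sigma_3$ and $\Theta$, so we can make the profiles equal.

By (O3) it suffices to sort first occurrences and last occurrences. Take an inverted pair that is consecutive in one of these orders, and make it adjacent by $\sigma_3$. If $\Sigma$ does not apply, one of the two letters occurs once in this block and they share no other block. If the second letter is double, then the first has at least three occurrences, by the failures just noted, and $\Theta$ applies. Otherwise gather the second letter and, if necessary, apply the projected identity.
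\end{proof}

Assume (d2) and (d3). The base converts each profile into a \emph{normal form} of some \emph{rank} $j$: it consists of $j-1$ single occurrences in distinct blocks, followed by a power in a later block. In row~3 the last exponent is odd if $j>1$. For a normal form $p$ of rank $j\ge3$, define $p^-$ as follows.
\begin{itemize}
\item Row 1: move the last of the $j-1$ single occurrences into the final power.
\item Row 2: move the final power to the preceding occurrence.
\item Row 3: collect the last three occupied blocks into one of them.
\end{itemize}
A \emph{cut identity} has the form $x^atx^b\e x^ctx^d$. A profile of degree $N$ is \emph{free} if $x^N$ is central and the profile is equivalent to one confined to a block. By (d2), a profile is free if its class contains arbitrarily large exponents.

\begin{lemma}\label{profiles}
Let $\X$ satisfy \textup{(d2)} and \textup{(d3)}, and let $p,q$ be distinct normal forms.

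\textup{(i)} If a cut identity of $\X$ changes the degree, its sides are free. If $p,q$ have rank at most two, then $p\e q$ follows from its cut consequences by steps with $\phi(x)=x$.

\textup{(ii)} If $p\e q$ holds, $p$ has rank $j\ge3$ and $q$ has rank at most $j$, then $p\e p^-$ holds. In rows \textup{1} and \textup{3}, the same then holds for all normal forms of that degree with ranks from $3$ to $j$. In row \textup{3}, the profile $p$ is free.
\end{lemma}

\begin{proof}
(i) Put the sides of a degree-changing cut identity in normal form. Either one side is a power whose exponent can be increased indefinitely, or the identity is $xtx^a\e xtx^b$ with $a\ne b$. In both cases the sides are free.

So assume $\deg p=\deg q$, and discard blocks empty on both sides. If an outer block is occupied on one side only, the cut next to it gives a step that empties it. Repeating this, we reach equal profiles or a cut identity.

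(ii) Merge down to $j$ blocks, all occupied in $p$, keeping the normal forms distinct. If the ranks and degrees are equal, this uses (O1), possibly with $p$ and $q$ interchanged. If $q$ still has rank $j$, the degrees differ. Then $p$ and $p^-$ are free, hence equivalent.

Otherwise some block $i$ of $q$ is empty. Delete an adjacent simple letter and restore it. This shows that the occurrences in block $i$ of $p$ may be moved to either neighbouring block.

In row~2 we are done if $i=j$. If $i<j$, create a square among the first $j-1$ blocks. The base then empties the last block, and we are in the case $i=j$.

In rows~1 and~3, further merging gives an identity that lowers each smaller possible rank $\ge3$ in the same degree. So all these forms are equivalent to forms of rank at most two. In row~1, the base makes the cut consequences of $p\e p^-$ valid. In row~3, the move above changes a parity at a cut, so all words $x^atx^b$ of this degree are equivalent. In both cases (i) finishes the proof.
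\end{proof}

\subsection{Three types of varieties of index two}

Let $\X$ have index two and satisfy (H). It is of
\begin{itemize}
\item \emph{type I} if it satisfies $\sigma_3$ and one of $\sigma_1,\sigma_2$;
\item \emph{type II} if it satisfies $\Sigma$, $\Psi_n$ and \eqref{com};
\item \emph{type III} if it satisfies $\Sigma$, $\Psi_n$, \eqref{right} and the dual of \eqref{right}.
\end{itemize}
It is \emph{flat} if it satisfies $\rho_1$ and $\rho_1^\delta$. This is automatic for types I and III, and under $x^2\e x^3$. A non-pumpable occurrence is called \emph{light}. It is the only occurrence of its letter in its block. The following identities are \emph{elementary}.
\begin{itemize}
\item[(e1)] Insertions of $x^n$ in a block of a profile.
\item[(e2)] In type I, the identities $s(w)$. In types II and III, let the two multiple letters of $w$ share just one block, $x^ay^b$. Take $s(w)$ if $a=b=1$, the insertion of $x^n$ at the end of this block if $a\ge2$, and the duals of these.
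\item[(e3)] The identities $x^n\e x^{n+k}$, and the \emph{shifts} $p\,x^{n+k}yx^nq\e p\,x^nyx^{n+k}q$, where no letter other than $x,y$ is multiple.
\end{itemize}

\begin{lemma}\label{decomp}
Suppose that all projections of $u\e v$ to at most two multiple letters hold in $\X$. Then $u$ can be converted into $v$ by the identities defining the type, elementary identities of $\X$, and, in type \textup{II}, operations of one further kind.

This operation, a \emph{twisted swap}, interchanges light occurrences $y,z$ that are inverted in $v$. They lie in a factor $yhz$ such that each letter of $h$ occurs in the block on both sides of the factor. It may change the exponents of these letters. It is not needed if $\X$ is flat.
\end{lemma}

\begin{proof}
By Lemma~\ref{one}, type I is covered by the proof of Lemma~\ref{local}. In the other types, use Lemma~\ref{one} and $\Psi_n$ to make the profiles equal. We shall use a consequence of $\Sigma$: in a word with two multiple letters, if a pumpable $x$ follows some $y$ in a block, then $x^n$ may be inserted at the end of that block.

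\emph{Type III.} Number the occurrences of each letter in each block. Let $u=pxyq$, where the displayed pair is inverted in $v$. By $\Sigma$ we may assume that $x,y$ share no other block. By (O2), it suffices to make the displayed pair mixed, by inserting $n$th powers, in both $pxyq$ and $pyxq$.

For $pxyq$ this follows from $\Psi_n$ unless the block projects to $x^ay^b$. In that case the required insertion (e2) holds for the projection of $v$, hence for that of $u$. For $pyxq$ the exceptional projection is that of $v$, and we argue in the same way with $u,v$ interchanged. Now induct on the number of inversions.

\emph{Type II.} Adjacent pumpable occurrences commute. Let $x$ be pumpable and $y$ light in a block. If $x$ occurs on a given side of $y$ in that block in either word, then $x^n$ may be inserted next to $y$ on that side in both words, by $\Sigma$, $\Psi_n$ or (e2). If the numbers of occurrences of $x$ before $y$ differ by $k$, the projection gives the shift by $k$.

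Take consecutive light occurrences $y,z$ that are inverted in $v$, and a letter $x$ between them. If $x^n$ cannot be inserted before $y$, then in this block of $v$ every $x$ follows $y$, and hence $z$. An insertion, a shift and a deletion then move $x$ past $z$. The other side is symmetric. We are left with a twisted swap.

A letter can also be removed from $h$ if its shift by $1$ across $y$ or $z$ holds. When $h$ is empty, $\Sigma$ or (e2) performs the swap. Once the light occurrences have the same order in both words, insertions and shifts finish the conversion.
\end{proof}

\begin{lemma}\label{lift}
Let $\X$ be of one of the three types, and let $\varepsilon$ be an identity \textup{(e1)} or \textup{(e2)} that fails in $\X$. If $\varepsilon=s(w)$ in type \textup{II} or \textup{III}, assume that both interchanged occurrences are light. Then the sides of $\varepsilon$ are separated by an $\X^\circ$-stable set that depends only on $\varepsilon$ and the profile identities of $\X^\circ$. If $\X$ is flat, then $\varepsilon$ fails in $\X^\circ$ even without the assumption on lightness.
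\end{lemma}

\begin{proof}
The validity of (e1) is unchanged by passing to an equivalent profile. It is also unchanged by altering an exponent that stays at least $2$, as one sees by multiplying by $x$ or $x^{n-1}$. So it is constant on $\X^\circ$-classes.

In the same way, the validity of (e2) for $w^{xy}$ depends only on the $\X^\circ$-classes of the two profiles. For an insertion at the end of a block, we allow all exponents in that block here. Consider the words with profiles in these classes. Let $T$ consist of those in which the first $x$ precedes the first $y$ (type I), or in which no $y$ precedes an $x$ in the distinguished block (types II and III). In the latter types none of these words has another shared block, since $\Sigma$ would then give $\varepsilon$.

Each $u\in T$ is equivalent to $u^{xy}$. An identity of $\X$ leading out of $T$ would therefore give $\varepsilon$. For insertions, this uses the consequence of $\Sigma$ noted in the previous proof. Steps by $x^2\e x^3$ also preserve $T$, as required.

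Finally, if $\X$ is flat and $x$ is pumpable, then $s(w)$ is equivalent to two insertions (e2).
\end{proof}

In type II, $\rho_k$ holds exactly for the multiples of a divisor $m(\X)$ of $n$. If $m(\X)>1$, the dual of \eqref{right} fails, so either $xyx$ is an isoterm or \eqref{right} holds.

Let $\mathcal T$ be the set of words with multiple letters $x,y,z$ whose first block contains every $x$, one $y$ and one $z$. The remainder of such a word is its \emph{tail}. Its \emph{twist} is the number of occurrences of $x$ before the first $z$ minus the number before the first $y$.

\begin{lemma}\label{twist}
Let $\X$ be of type \textup{II} with $m(\X)>1$.

\textup{(i)} Consider the words with multiple letters $x,y$ in which the first $y$ is opening and every $x$ precedes the block of the second $y$. If $xyx$ is an isoterm, require that $y$ occur twice. This set is stable, and on it the number of occurrences of $x$ before the first $y$ is invariant modulo $m(\X)$.

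\textup{(ii)} Assume \eqref{right}. Then $\mathcal T$ is stable and the twist is invariant modulo $m(\X)$. If a word of $\mathcal T$ with twist $k$, tail $w$ and $y$ before $z$ is equivalent to one with $z$ before $y$, then $\tau_k[w]$ holds.
\end{lemma}

\begin{proof}
The first $y$ is light, since otherwise merging and \eqref{com} give $\rho_1$. The identity \eqref{ext} fails, since with $\Sigma$ it gives $\rho_1$. Stability follows from Lemma~\ref{one}. If the count changes by $k$, then merging down to two blocks and multiplying by suitable powers gives $\rho_{|k|}$.

In (ii), profile identities and \eqref{com} make the two tails equal. Multiply the first block on both sides by suitable powers of $x$. Then $\rho_{m(\X)}$ and the period bring the exponents to those of $\tau_k[w]$.
\end{proof}

\section{Certain varieties with a non-modular subvariety lattice}

In this section $\V\supseteq\M$ is modular. Let $\X,\Z\subseteq\V$, and let $\Z$ satisfy $\Gamma$. Then $(\X\vee\Z)\Gamma=\X\Gamma\vee\Z$, so
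\begin{equation}\label{mod}
\text{every common identity of $\Z$ and $\X\Gamma$ holds in $(\X\vee\Z)\Gamma$.}
\end{equation}

\subsection{Obstructions given by short words}

Part (i) of the next lemma is~\cite[Lemma~3.1]{G0}. Aperiodic versions of several other parts occur in~\cite{G2,G3}.

\begin{lemma}\label{short}
\textup{(i)} Completely regular subvarieties of $\V$ are commutative.

\textup{(ii)} If $xyx$ is an isoterm for $\V$ but not for $\X\subseteq\V$, then $\X$ satisfies $\sigma_1,\sigma_2,\sigma_3$.

\textup{(iii)} If $x^2$ is an isoterm, then $\V$ satisfies \textup{(d2)}, and $\V$ or $\V^\delta$ satisfies \textup{(d3)}.
\end{lemma}

\begin{proof}
(i) Let $\X$ be a counterexample. Take $\Z=\var M(x)$ and $\Gamma=\{x^2\e x^3,\ x^2y\e yx^2\}$. Both $\Z$ and $\X\Gamma$ are commutative, but $xy$ is an isoterm for $(\X\vee\Z)\Gamma$.

(ii) Take $\Z=\var M(xyx)$ and the same $\Gamma$. Both $\Z$ and $\X\Gamma$ satisfy each $\sigma_i$. If $\X$ violates $\sigma_i$, its sides are isoterms for $(\X\vee\Z)\Gamma$.

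(iii) For a prime $\ell$, take $\X=\V\{xyx\e x^{\ell+1}yx^{\ell+1}\}$, $\Gamma=\{x^3\e x^4,\ x^3y\e yx^3\}$ and $\Z=\var M(x^2)\vee\M$. Both $\Z$ and $\X\Gamma$ identify $x^2y$, $xyx$ and $yx^2$. These words form a $\Z$-stable set to which $\Gamma$ does not apply, so $\X$ identifies them.

The extra identity of $\X$ preserves the residues of $a,b$ modulo $\ell$ in $x^atx^b$, and also whether they vanish. Hence $\V$ has cut identities that destroy $a=0$, that destroy $b=0$, and that change $a$ modulo any given prime. If $\V$ is periodic, we can make them preserve the degree by multiplying on the other side by a large power of $x$. Finitely many of the changes of $a$ have greatest common divisor $1$. So all words $x^atx^{N-a}$ are equivalent for large $N$, which gives (d2).

Suppose (d3) fails for both $\V$ and $\V^\delta$. By duality, assume that $xtx^2\e x^3t$ fails. A word $x^atx^b$ of degree at least four contains a cube or equals $x^2tx^2$. If $xtx^2$ or $x^2tx$ were equivalent to such a word, it would be free by (d2). Thus $xtx^2$ is an isoterm, and the class of $x^2tx$ lies in $\{x^2tx,tx^3\}$.

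Take $\X=\var M(xtx^2)$, $\Z=\V\{xtxsx\e x^2tsx\}$ and $\Gamma=\{x^2tx\e xtx^2\}$. Since $\X$ satisfies $xtxsx\e xtx^2s$ and $x^2tx\e x^3t$, the extra identity of $\Z$ holds in $\X\Gamma$. But $\Z$ violates $x^2tx\e x^3t$. Deleting $s$, and then $t$, shows that $xtxsx$ is an isoterm for $\X\vee\Z$. This contradicts \eqref{mod}.
\end{proof}

Suppose $\V$ satisfies \eqref{right}. By Proposition~\ref{known}(iii) and Lemma~\ref{short}(i), the elements of content $\{x,y\}$ in its free monoid form a nil-extension of an abelian group. The identity of this group is $e=(xy)^n=(yx)^n$, and it commutes with $x$ and $y$. A word in $x,y$ with two factors $xy$ represents an element of the group.

\begin{lemma}\label{short2}
Let $\V$ have index two.

\textup{(i)} Condition \textup{(H)} holds.

\textup{(ii)} If \eqref{right} holds and \eqref{com} fails, then $xx^+yy^+$ is stable and the dual of \eqref{right} holds.

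\textup{(iii)} If \eqref{com} and \eqref{right} hold, then \eqref{ext} or $xytxy\e yxtxy$ holds.

\textup{(iv)} If $xyx$ is an isoterm and the identities of $\Sigma$ with empty segment hold, then \eqref{com} holds.
\end{lemma}

\begin{proof}
(i) If $xtx^2\e x^{n+1}tx^2$ fails, then $xtx^+$ is stable. Indeed, multiplication by powers of $x$ would otherwise give an equivalent word with a square before $t$. Suppose (H) fails. Take $\X=\V\{xyx\e x^{n+1}yx\}$, $\Z=\V\{\eqref{right}\}$ and $\Gamma=\{x^2yx\e x^2yx^{n+1}\}$. Then $x^+yx$ is $\X$-stable and $xyx^+$ is $\Z$-stable. So $xyx$ is an isoterm for $(\X\vee\Z)\Gamma$, although \eqref{right} holds in $\Z$ and $\X\Gamma$.

(ii) If $xx^+yy^+$ is not stable, substitution of $n$th powers and multiplication give $x^ny^n\e(x^ny^n)^k$ with $k\ge2$. Then $x^ny^n=e$, and \eqref{com} follows.

If the dual of \eqref{right} fails, then $xtx^+$ is stable. Take $\X$ as in (i), $\Z=\V^\sigma$ and $\Gamma=\{\eqref{com}\}$. Both $\Z$ and $\X\Gamma$ satisfy $\sigma_3$. But $xx^+yty^+$ is stable for $\X\vee\Z$ and for $\Gamma$, a contradiction.

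(iii) Suppose both identities fail. Then the dual of \eqref{right} fails too. Take $\X=\V\{\eqref{ext}\}$, $\Z=\V^\sigma$ and $\Gamma=\{xytxy\e yxtxy\}$. Both $\Z$ and $\X\Gamma$ satisfy $\sigma_1$. By Lemma~\ref{one}, the set $\{xy,yx\}sx^+ty^+$ is $\Z$-stable, and $\Gamma$ does not change its words.

Hence $\X$ can reverse the initial pair of such a word. Steps by \eqref{ext} cannot, so $\V$ satisfies some $xysu\e yxsv$. Delete $t$, commute the powers and multiply on the right. This gives $\Gamma$, a contradiction.

(iv) By Lemma~\ref{short}(ii), the variety $\V\{xyx\e x^{n+1}yx^{n+1}\}$ satisfies $x^2y^2\e y^2x^2$. So $xx^+yy^+$ is not $\V$-stable, and $x^ny^n\e(x^ny^n)^k$ as above. Apply (O2).
\end{proof}

\subsection{Obstructions given by long words}\label{S:long}

We combine two copies of an identity violated by $\V$ in one word $W_{00}$. Applying the first copy, the second, or both gives $W_{10}$, $W_{01}$, $W_{11}$. Put
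\[
\alpha_1=\{W_{0i}\e W_{1i}\}_{i=0,1},\qquad \alpha_2=\{W_{i0}\e W_{i1}\}_{i=0,1},\qquad \beta:\ W_{10}\e W_{11}.
\]
Let $S_1,S_2$ be $\V$-stable sets containing $W_{00}$, with $W_{01}\notin S_2$. It is impossible that $\alpha_2$ preserves $S_1$, $\alpha_1$ preserves $S_2$, and $\beta$ preserves $S_1\cap S_2$. This follows from \eqref{mod} for $\X=\V\alpha_1$, $\Z=\V\alpha_2$, $\Gamma=\{\beta\}$ and the identity $W_{00}\e W_{01}$.

In the next three proofs each copy has a segment. Its \emph{posts} are its opening occurrences, or, where we say so, its closing occurrences. The other occurrences of the posts lie in distinct blocks. Sometimes we allow one exception: two posts $a,a'$ of segment~2, called \emph{pins}, which are separated there by another post. We shall verify the following condition.
\begin{itemize}
\item[($*$)] In words of $S_j$, the letters of the posts of segment $j$ keep their blocks, and the posts keep their order. A step by $\alpha_i$ can leave $S_j$ only if the image of segment $i$ contains all posts of segment $j$.
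\end{itemize}
An opening [closing] occurrence in the image of a segment comes from an opening [closing] occurrence. The image of one post contains at most one post, as its other occurrence lies within one block. So a step as in ($*$) induces an injection from the posts of segment $j$ to those of segment $i$. It preserves their order and the order of their other occurrences.

We always add a long sequence of posts to each segment, longer than the total number of the remaining posts plus one. Their other occurrences come in the same order for segment~1 and in the reverse order for segment~2. This forces $i=j$, and the injection is then the identity. Thus, to obtain a contradiction, it remains to exclude the following.
\begin{itemize}
\item[($**$)] A step by $\beta$ applies to a word of $S_1\cap S_2$, and each post of segment~2 lies in its own image.
\end{itemize}

We distinguish three situations.
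\begin{itemize}
\item[(A)] $xyx$ is an isoterm and $\sigma_3$ fails.
\item[(B)] \eqref{com} and \eqref{right} hold, while $\eta'$ and \eqref{ext} fail.
\item[(C)] $xyx$ is an isoterm and $\sigma_3$ holds, while $\sigma_1,\sigma_2$ fail.
\end{itemize}
In (A) and (B), a letter that occurs once in each of two blocks stays in these blocks, and its first occurrence stays opening. For (B), use Lemma~\ref{one}. Its first appearance in the later block cannot change order with the opening occurrence of another such letter. If powers are admitted, then $c^{n+1}$ stays in its block, and on each side there is a kind of neighbour across which $c$ cannot pass.

By adding letters, we can therefore make a generic segment \emph{rigid}: opening and closing occurrences alternate, except that each power stands between neighbours it cannot pass. Then $\V$ can change the segment only in its exponents, by multiples of the period.

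There is one exception. In (B) with $\eta$, a closing letter $l$ may acquire occurrences further right in its block. These can be removed. Let $f$ be the last opening occurrence followed by an $l$. The projection to $l,f$ gives $lf\e l^ifl^j$. Spread $l$ up to $f$, apply this identity backwards, and repeat. We perform this removal tacitly when deriving identities.

\begin{proposition}\label{swap}
In \textup{(C)}, the variety $\V$ satisfies $\Sigma$. In \textup{(A)}, and in \textup{(B)} if $\eta$ fails, it satisfies the generic identities of $\Sigma$, and also those of $\Sigma_n$ if it is of type \textup{II}.
\end{proposition}

\begin{proof}
We may assume that a generic identity with blocks $yz$ and, later, $yrz$ fails. The other arrangement is dual in (A) and (C), and trivial in (B).

In (C), the identity $\sigma_3$ moves all non-last occurrences out of any segment to the left. So we may assume that $r$ consists of closing occurrences, and we take these as posts. In (A) and (B), make $r$ rigid with opening occurrences at both ends.

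Form $W_{00}$ from two copies separated by a simple letter, and enclose the first pair between the other occurrences of the pins: $a\,y_1z_1\,a'$. Copy~1 comes first in (C), and second otherwise. Let $S_j$ consist of the words that become $\V$-equivalent to $W_{00}$ when $z_{3-j}$ is deleted from both.

After this deletion, the failure of $\sigma_1,\sigma_2$, or rigidity, fixes everything except exponents and the order of the initial pair $y_j,z_j$. That order is also fixed, because the identity fails. A step by $\alpha_i$ can change only this pair. If it does, it uses later occurrences of $y_j$ and $z_j$, which gives ($*$).

In ($**$), the first occurrences of $y_1,z_1$ lie in the image of $az_1y_1a'$. They do not lie in the images of the pins, which also occur in the block of segment~2. Neither $\phi(z_1)$ nor $\phi(y_1)$ contains both, since their later occurrences are separated by posts. So $y_1$ lies in $\phi(z_1)$ and $z_1$ in $\phi(y_1)$. This contradicts the order of their later occurrences.

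For $\Sigma_n$, use $x_j^ny_jx_jz_jx_j^n$ in place of $y_jz_j$. Every consequence of $\Sigma_n$ in two multiple letters holds in type~II. Indeed, if $\phi(y),\phi(z)$ are non-empty, either the two letters share another block or all occurrences involved are pumpable. By Lemma~\ref{decomp}, a step leaves $S_j$ only by reversing $y_j,z_j$. By the same lemma, if $\V$ reversed them it would satisfy the failing identity. The image of $x_1$ contains no opening occurrence, so the rest of the argument is unchanged.
\end{proof}

\begin{proposition}\label{fill}
In \textup{(A)} and \textup{(B)}, the variety $\V$ satisfies $\Lambda$, $\Lambda^\delta$ or $\Psi_n$.
\end{proposition}

\begin{proof}
In index two, \eqref{com} holds by Proposition~\ref{swap} and Lemma~\ref{short2}(iv). For a generic segment $zr$, with $z$ opening or closing, consider
\[
(1)\ xzrx\e zxrx,\qquad (2)\ xrx\e x^2r,\qquad (3)\ xzrx\e xzx^nrx.
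\]
The last is considered only in index two.

\emph{Step 1.} Suppose that one of these holds for every $zr$. Concatenating counterexamples shows that, for each kind of $z$, one of them holds for all $r$. By Lemma~\ref{generic}, (2) gives $\Lambda$, and (1) for both kinds gives $\Lambda^\delta$.

Otherwise (3) holds for one kind. Deleting $z$ gives $xrx\e x^{n+1}rx$, and under this identity (1) implies (3). So $x^n$ can be inserted after each factor of a generic segment in turn, using \eqref{com} for powers. This gives $\Psi_n$.

We may thus assume that (1)--(3) fail for some $zr_1$, and that their mirror images fail for some $r_2z'$. In (B) we can take $z,z'$ opening. For opening $z$, (1) would imply $\eta'$, while a pumpable $x$ commutes with every closing occurrence. Lengthen $r_1,r_2$ so that the segments are rigid and contain at least two letters of each kind.

\emph{Step 2.} Write $r=r_1$ and let $g$ be equivalent to $xzrx$. We claim that, in the main block of $g$, the letter $x$ occurs before $z$ but not immediately after it. Call another block \emph{split} if it is $x^iax^j$ with $i,j>0$. In (B), $x$ stays in the main block.

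Suppose $x$ is absent from the main block. If no block is split, the profile identity gives (2). If just one block $x^iax^j$ is split, delete $a$. We obtain $xbx\e x^2b$ for both kinds of $b$, which removes the split and again gives (2). If two blocks are split, then $\V$ has index two and $x^n$ is central. Deleting one splitting letter creates a square, so $xbx\e x^{n+1}bx$ for both kinds. Then $x$ is pumpable in $g$, and (3) follows.

So $x$ occurs in the main block, and Proposition~\ref{swap} removes all splits. Deleting $z$ gives an identity $xrx\e g'$. If no $x$ precedes $z$ in the block, reinserting $z$ at block boundaries gives (1).

Suppose the block is $x^azx^b\bar r$ with $a,b>0$ and $b$ maximal. If $x$ is absent from $\bar r$, the profile identity gives (2). Otherwise $\V$ has index two, and $xrx\e g'$ gives $xrx\e x^{n+1}rx$. The same holds for prefixes of $r$, so $x^b$ is pumpable. Pump it and apply $xrx\e g'$ backwards to obtain $xzrx\e x^azx^crx$ with $c\ge2$. Deleting $r$ gives $xzx\e x^azx^{c+1}$, and these two identities yield (3). The claim follows.

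\emph{Step 3.} Now let $r$ be $r_2r_1$, lengthened to be rigid. By Step~2 and its mirror image, each word equivalent to $xzrz'x$ has $x$ on both sides of $zrz'$ in the main block, and nowhere inside it. Nor does $x$ occur in the other block of $z$, since Proposition~\ref{swap} would then move $x$ past $z$.

Add a \emph{twin} $\tilde z$ of $z$: a letter of the same kind whose other occurrence is in a block adjacent to the other block of $z$. Consider a word equivalent to $\tilde zxzrz'x$. By merging, $x$ is absent from the other blocks of both twins. Moreover, $x$ occurs between the twins. Otherwise deleting one twin or the other would give the same word up to renaming, and (1) would follow.

\emph{Step 4.} From here on, subscripts refer to two copies of this word. Let the main block of $W_{00}$ be
\[
\tilde z_2x_2z_2\ r_2F_2\ \tilde z_1x_1z_1\ f\ z_2'x_2\ r_1F_1\ z_1'x_1.
\]
Here $f$ is opening and $F_j$ contains the added posts. Pad the word so that, without $x_1,x_2$, it is rigid except for the pairs of twins. Copy $j$ inserts $x_j^n$ after $z_j$; if $x^2$ is an isoterm, take any $n$. Segment $j$ extends from $z_j$ to $z_j'$.

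Let $S_j$ consist of the words that are $\V$-equivalent to $W_{00}$ both after deleting $x_1,x_2$ and after projecting to the letters of $\tilde z_jx_jz_jr_jz_j'$. The order of the posts is fixed. For $\tilde z_1,z_1$ it is fixed on $S_1$, which is all that is needed.

A step inserts or deletes $\phi(x_i)^n$ between two occurrences of $\phi(x_i)$ in one block. Unless these contain $x_j$ and lie on opposite sides of segment $j$, the step is $\V$-valid on both projections. Indeed, within a power, or for spreading closing letters, this is clear. In a split block it follows from Proposition~\ref{swap}. If $x_j$ occurs twice before $z_j$, deleting $\tilde z_j$ gives $xzrz'x\e x^{n+1}zrz'x$, which makes these occurrences pumpable. This proves ($*$).

In ($**$), each of $\tilde z_1,z_1$ lies in its own image. If they are closing, this is because they are the only closing occurrences between two consecutive posts, and their other blocks differ. Their images do not contain $x_1$, which is absent from those blocks. So the $x_1$ between them lies in $\phi(x_1)$. But $\beta$ has another $x_1$ after $z_1$, and its image puts $x_1$ inside segment~1. This contradicts Step~3.
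\end{proof}

\begin{proposition}\label{theta}
In \textup{(C)}, the variety $\V$ satisfies $\Psi_n$ if it has index two, and one of $\Lambda,\Lambda^\delta,\Theta,\Theta^\delta$ otherwise.
\end{proposition}

\begin{proof}
In index two $\Lambda$ implies $\Psi_n$, so assume that $\Lambda,\Lambda^\delta$ fail. By Lemma~\ref{generic}(iii), $ytx^2y\e ytyx^2$ and its dual fail. Call a letter \emph{inner} if it is confined to one block and, when $x^2$ is an isoterm, occurs twice. It stays in that block, since otherwise one of these two identities would follow. For the same reason, its first [last] occurrence keeps its order relative to opening [closing] occurrences of letters that occur twice.

By $\sigma_3$, a letter that occurs outside a segment may be assumed to occur at most once inside it. So it can be treated as a generic opening or closing letter.

We use closing posts. Each segment is prefixed with $fc^2$, where $f$ is opening and $c$ is inner; this keeps its posts to the right of the first $f$. We concatenate copies~1 and~2, and enclose the bracketed factor of copy~1 below between the first occurrences of the pins. Each copy has a \emph{marked} letter. The set $S_j$ is the class of $W_{00}$ modulo $\V$ and deletion of the marked letter of the other copy. In ($**$), the first occurrences between the pins must come from the altered bracket.

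\emph{Index two.} By $\sigma_3$ it suffices to prove $[x]rx\e[x^{n+1}]rx$. Take a shortest failing $r$ and mark $x$. Its inner letters are pumpable. In any equivalent word $x$ occurs exactly twice, since otherwise $\sigma_3$ and $\Sigma$ would bring $x^2$ to the start of the block. So a step leaves $S_j$ only if it pumps $x_j$ using both occurrences, which gives ($*$). Also $\phi(x_1)^{n+1}$ cannot contain $x_1$, which excludes ($**$).

Let $x^2$ now be an isoterm, so that (d2) holds.

\emph{The first part of $\Theta$.} It suffices to treat segments of letters that occur twice. Indeed, by induction, a letter with more occurrences can be made to occur outside the segment. If this part fails in both $\Theta$ and $\Theta^\delta$, then by $\sigma_3$ and $\Sigma$ we have failing identities
\[
xyr_1x^2\e yxr_1x^2,\qquad x^2r_2lx\e x^2r_2xl,
\]
with $y$ opening and $l$ closing. Add twins and consider $[\tilde yxy]\,x\,r_1r_2\,lx\tilde l$, with altered bracket $[\tilde yyx]$ and marked letter $x$.

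In an equivalent word, $x$ occurs three times, all in the main block. To see this, note that an identity equating a cube with $x^2tx$ or $xtx^2$ would give the required system. Any other change of profile makes $x^3$ free. After such a change, $\sigma_3$ gathers $x$ in each block or produces a factor $x^3$. Then $x$ can be moved arbitrarily, and the failing identities follow.

The twin argument of Step~3 above, with (O3), now keeps the first $x$ between $\tilde y,y$ and the last between $l,\tilde l$. A step that changes the projection has $\phi(x_i)=x_j$ and uses all three occurrences, which gives ($*$). In ($**$), the letters $\tilde y_1,y_1$ lie in their own images, so $x_1$ lies in one of these images. It would then occur in a later block, which is impossible.

\emph{The second part of $\Theta$.} By the first part, $\sigma_3$, $\Sigma$ and duality, we need only consider $xyrx\e yxrx$. Here $y$ has two further occurrences in later blocks, and the letters of $r$ occur twice. Suppose this identity fails. Every equivalent profile of $y$ then has its first occurrence, and no other, in the main block. Otherwise a profile identity with $\sigma_3$ or $\Sigma$ would perform the swap.

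Use $[xy\tilde x]\,r\,x\tilde x$, with altered bracket $[yx\tilde x]$ and marked letter $y$. The twin argument keeps the first $y$ between the first $x$ and the first $\tilde x$. So a step leaves $S_j$ only by moving $y_j$ past one of them, which gives ($*$). In ($**$), the opening occurrence of $y_1$ lies in $\phi(y_1)$. The twin preceding it then lies in $\phi(y_1)$ too, and so occurs three times. This is impossible.
\end{proof}

\begin{proposition}\label{three}
If \eqref{right} holds and \eqref{com} fails, then $\V$ is of type \textup{III}.
\end{proposition}

\begin{proof}
By Lemma~\ref{short2}(ii), all multiple letters are pumpable and $xx^+yy^+$ is stable. Pumping reduces $\Sigma$ to the identities
\[
yz\,t\,yC_1\cdots C_kz\e zy\,t\,yC_1\cdots C_kz,\qquad C_i=c_i^{n+1},
\]
and their duals. It also derives $\Psi_n$ from $\Sigma$. Suppose the displayed identity fails, so that it fails for all large $k$.

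The set $y^+tcc^+y^+$ is stable. Otherwise substitution of $n$th powers gives $y^ntc^ny^n\e y^nty^nc^ny^n$. Then $ytc^{n+1}y\e ytcy^nc^ny$, and the last block is a group element. So $ytc^{n+1}y\e yty^nc^{n+1}y$. This lets us insert $z^n$ on both sides of the later $y$ in the displayed identity. The initial pair can then be pumped into the group and reversed.

The set $y^+cc^+ty^+$ is stable too, since otherwise the dual identity extends $yz$ to $yzy^nz^n$. Thus no letter occurring in two adjacent blocks can pass any $C_i$.

On at least one side of the failing identity, $(yz)^n$ cannot be inserted after the initial pair. On that side the pair stays in $y^+z^+$, or in $z^+y^+$. We write the argument for the first case; the second differs only in the order of the initial pairs. Put
\[
W_{00}=gC_0\,[y_2z_2]\,t\,y_2C_1gC_2\,[y_1z_1]\,C_3\cdots C_kz_2\,s\,y_1C_1'\cdots C_{k+1}'z_1.
\]
Copy $j$ reverses bracket $j$. Consider words of this shape with arbitrary positive exponents, those of the $c_i,c_i'$ being at least $2$ and congruent to $1$ modulo the period. Let $S_j$ consist of these words, with the other bracket replaced by any word containing just its two letters. This set is $\V$-stable, and a step can leave it only inside bracket $j$.

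The image of each power $C$ lies within one power of a letter or within one bracket. So $\alpha_1$ cannot change bracket~2: its $k+1$ powers cannot cover $k$ powers, $g$ and bracket~1. If $\alpha_2$ changed bracket~1, the $k+1$ powers $C_i'$ would have to be covered by its $k$ powers. Indeed, each of the other letters of its middle block has an occurrence whose image lies outside $C_1'\cdots C_{k+1}'$.

If $\beta$ changes bracket~2 in a word of $S_1\cap S_2$, the same count sends each $C_i$ with $i\ge1$ to itself. Then $\phi(z_1y_1)$ covers $y_1^+z_1^+$, contrary to the order of the later occurrences.
\end{proof}

\subsection{Two remaining obstructions}

\begin{proposition}\label{nonflat}
If $\V$ is of type \textup{II} and $m:=m(\V)>1$, then $\V$ satisfies \textup{(c)}.
\end{proposition}

\begin{proof}
Let $xyx$ be an isoterm. Since $\sigma_3$ implies $\rho_1$, we are in (A), so $\Sigma_n$ holds. Suppose $xtxsx=pxq$ with the displayed $x$ light. Take
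\[
\X=\V\{xtxsx\e x^{n+1}tx^{n+1}sx^{n+1}\},\quad \Z=\V^\sigma,\quad \Gamma=\{x^{n+1}yty\e yx^{n+1}ty\}.
\]
Both $\Z$ and $\X\Gamma$ satisfy $pxyqt'y\e pyxqt'y$. Consider the words with $\V$-equivalent profiles. Their distinguished block is $xy$ or $yx$, and the number of earlier occurrences of $x$ is fixed modulo $m$. The invariant of Lemma~\ref{twist}(i) is preserved by $\X$. So neither $\X\vee\Z$ nor $\Gamma$ changes this block, contrary to \eqref{mod}. Hence $\V\subseteq\A_n$.

Now let \eqref{right} hold. Put $w=tyszt'y$ and $\Z=\V\{\tau_1[w]\}$. Consider a step by $\tau_k[w]$ or $\tau_1[tyz]$ on a word of $\mathcal T$. It preserves the $\V$-classes of profiles. If one of the interchanged images contains the first $y$ or $z$, the other also occurs in the tail and so avoids $x$. Hence the step preserves the twist modulo $m$, and it can reverse $y,z$ only at a twist that is a multiple of $k$ modulo $m$.

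Take $\X=\V\{\rho_{m/\pi}\}$ and $\Gamma=\{\tau_\pi[w]\}$. As $\pi$ is invertible modulo $m/\pi$, the variety $\X\Gamma$ satisfies $\tau_1[w]$. By \eqref{mod}, $\X$ reverses $y,z$ at a twist congruent to $1$ modulo $m$. Steps by $\rho_{m/\pi}$ do not reverse them. So $\V$ does, at a twist $k\equiv1\pmod{m/\pi}$. Lemma~\ref{twist}(ii) gives $\tau_k[w]$. Since $\gcd(k,m)$ divides $\pi$, we obtain $\tau_\pi[w]$. Thus $\V\subseteq\E_{n,m}$.

Suppose $\Sigma_n$ fails. Then $\eta$ or $\eta'$ holds by Proposition~\ref{swap}. Spreading makes later occurrences of $y,z$ in a common block adjacent, so $\tau_1[tyz]$ fails. Suppose $\mu$ also fails, and take $\X=\V\{\mu\}$ and $\Gamma=\{\tau_1[tyz]\}$. Again $\X\Gamma$ satisfies $\tau_1[w]$.

In $\Z$, the letters $y,z$ keep their blocks in $w$, so $\Gamma$ cannot reverse them. Hence $\X$ reverses them at twist $1$ modulo $m$. Steps by $\mu$ preserve both order and twist, so $\V$ does the same for some tail. Merging its blocks gives $\tau_1[tyz]$, a contradiction.
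\end{proof}

\begin{proposition}\label{tests}
If $x^2$ is an isoterm and \textup{(d1)--(d3)} hold, then \textup{(d4)} holds.
\end{proposition}

\begin{proof}
Let $p\e q$ be a failing test and $\X=\V\{p\e q\}$. A free profile is mobile, since it can be moved to a block without $y$. In degree two, either $p$ is free in $\X$ or Lemma~\ref{short}(ii) applies.

In degree three, suppose $p$ is not mobile, hence not free. By Lemma~\ref{profiles}, every profile $\V$-equivalent to $p$ has degree three and occupies more blocks than $q$. Take $w$ witnessing the failure of mobility. After adding simple letters if necessary, let $w'$ be obtained by changing its profile from $p$ to $q$.

Put $\Z=\V^\sigma$ and $\Gamma=\{s(w')\}$. Both $\Z$ and $\X\Gamma$ satisfy $s(w)$. By Lemma~\ref{local}, the $\V$-class of $w^{xy}$ is stable for $\X\vee\Z$. A non-trivial step by $\Gamma$ on this class must have $\phi(x)=x$ and use all three occurrences. They would then occupy too few blocks. This contradicts \eqref{mod}.
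\end{proof}

\section{Proof of Theorem~\ref{main}}

\textbf{Necessity.} Commutative varieties satisfy (d), so let $\V\supseteq\M$ be modular.

Let $x^2$ be an isoterm. If $xyx$ is not, then $xyx\e x^2y$ or its dual holds, which gives (d1). If $xyx$ is an isoterm, then $\{\sigma_2,\sigma_3\}$ or its dual holds, or we are in (A) or (C). So (d1) follows from Propositions~\ref{swap}--\ref{theta} and Lemma~\ref{generic}. Lemma~\ref{short}(iii) and Proposition~\ref{tests} give the rest of (d), up to duality.

Let $\V$ have index two. We claim that, up to duality, it lies in $\K_n$ or is of one of the three types. If $xyx$ is an isoterm, the same propositions and Lemma~\ref{short2} give type I or II. Otherwise we may assume \eqref{right}, and by Proposition~\ref{three} also \eqref{com}.

If \eqref{ext} holds, then $\V\subseteq\K_n$. If not, then $xytxy\e yxtxy$ holds. We obtain $\Psi_n$ from $\eta'$ or from Proposition~\ref{fill}. If $\eta$ or $\eta'$ holds, spreading derives $\Sigma$ from $xytxy\e yxtxy$. If neither holds, use Proposition~\ref{swap}. The claim follows.

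If $\V$ is not flat, apply Proposition~\ref{nonflat} or its dual. If it is flat, then $\V\subseteq\V^\circ\vee\G_n$ by Proposition~\ref{flat} below. It remains to show that $\V^\circ$ is distributive.

The set of profiles is stable, so restricting equational theories to it defines a lattice congruence on $[\M,\V^\circ]$. Every class meets $[\M,(\V^\circ)^\sigma]$, so the quotient is distributive by Proposition~\ref{known}(i). Within a class, a variety is determined by its identities (e2), by Lemma~\ref{decomp}. By Lemma~\ref{lift}, such an identity holds in a meet only if it holds in one of the two varieties. So each class embeds in a Boolean lattice.

Since $M_3$ is simple, it cannot embed in $[\M,\V^\circ]$. This modular interval is therefore distributive, and Lemma~\ref{interval} gives (b).

\medskip

\textbf{Sufficiency.} Case (a) follows from~\cite{Pa,PR}, and commutative varieties are distributive. In (b) and (c), the identity $(xy)^{n+1}\e(yx)^{n+1}$ holds. This identity, or (d2), makes completely regular subvarieties commutative. By Lemma~\ref{interval}, it suffices to consider $[\M,\V]$.

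In (b) we may assume $\D\supseteq\M$. By the claim above, $\D$ lies in $\K_n$ or its dual, or is flat and of one of the three types. The variety $\G_n$ satisfies all identities expressing these properties, so the same holds for $\D\vee\G_n$. The next four propositions complete the proof.\qed

\begin{proposition}\label{flat}
Let $\V$ be flat and of one of the three types. Then $[\M,\V]$ embeds in the product of $[\M,\V^\circ]$ and a distributive lattice. Moreover, $\V\subseteq\V^\circ\vee\G_n$ and $(\V^\circ\vee\G_n)^\circ=\V^\circ$.
\end{proposition}

\begin{proof}
Let $m_0(\X)$ be the least $k>0$ with $x^{n+k}tx^n\e x^ntx^{n+k}$. It is the largest modulus for which the number of occurrences of a letter before a simple letter is invariant. So $m_0$, like the period, sends joins to least common multiples and meets to greatest common divisors. By Lemmas~\ref{decomp} and~\ref{lift}, these two numbers and $\X^\circ$ determine $\X$.

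The map $\X\mapsto\X^\circ$ preserves meets. The variety $\X^\circ\vee\Y^\circ$ is defined within $\V^\circ$ by identities (e1) and (e2). They hold in $\X$ and $\Y$ by Lemma~\ref{lift}, so the map preserves joins.

Finally, $\G_n$ satisfies all identities (e1) and (e2), and its period and $m_0$ both equal $n$. The last two assertions follow.
\end{proof}

\begin{proposition}
The interval $[\M,\V]$ is distributive for $\V=\A_n$ and for the three subvarieties of $\E_{n,m}$ in \textup{(c)}.
\end{proposition}

\begin{proof}
If an occurrence is light in $\V$ but pumpable in $\X\subseteq\V$, then all multiple letters are pumpable in $\X$, so $\X$ is flat. Thus Lemma~\ref{lift} shows, as before, that $\X\mapsto\X^\circ$ is a homomorphism. Its image is distributive by Proposition~\ref{known}(i). The period, $m_0(\X)$ and $m(\X)$ are homomorphisms to the divisor lattice of $n$, the last by Lemma~\ref{twist}(i). By Lemma~\ref{decomp}, it remains to account for the other shifts and for twisted swaps.

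Let $\rho_k'$ be $\rho_k$ multiplied on the right by $sx^n$.

\emph{The variety $\A_n$.} A light letter occurs twice. By merging and multiplication, every shift across it follows from $\Sigma$ or is equivalent to some $\rho_k$, $\rho_k'$ or a dual. The least $k$ with $\rho_k'$ is also a homomorphism. The proof is that of Lemma~\ref{twist}(i), applied to words in which $x$ avoids the block of the second $y$.

If $y,z$ share another block, a twisted swap is an instance of $\Sigma_n$. Otherwise the projection to $y,z$ is some $\sigma_i$. Substituting $x^{n+1}$ for one of the letters and merging gives the shift by $1$ across the other. So the twisted swap is unnecessary, and the listed maps separate subvarieties.

\emph{Subvarieties of $\E_{n,m}$.} In $\tau_\pi[tyszt'y]$, delete $x$ and $t$ and replace $y$ by $x^{n+1}$. This yields $\rho_1'$. So only the shifts $\rho_k$ matter. In a twisted swap with $h=\prod x_i^{k_i}$, we may assume that every $x_i$ precedes the blocks of the second $y$ and the second $z$.

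Call a tail \emph{interlaced} if no simple letter separates all its occurrences of $y$ from all those of $z$. A swap with a non-interlaced tail gives $\sigma_1$, and hence $\rho_1$. For every interlaced tail $w$, the identities $\tau_\pi[w]$ hold. Here we use that $\tau_k[w]$ is equivalent to its version with $y,z$ interchanged in $w$, by multiplying and substituting $x^{n-1}$ for $x$.

Let $k=\gcd(n,k_1,k_2,\dots)$. Substitute suitable powers of $x$ for the $x_i$ in the given identity. Lemma~\ref{twist}(ii) gives $\tau_k[w]$, and this identity performs the twisted swap. If $y,z$ share a later block, use $\Sigma_n$, or first spread them to adjacent positions. So subvarieties are separated once we also record the identities $\tau_k[w]$ with $w$ interlaced.

Suppose $\tau_k[w]$ fails in $\X$ and in $\Y$. We show that it fails in $\X\wedge\Y$. Both $m(\X)$ and $m(\Y)$ exceed $1$. If $\Sigma_n$ holds, then $w$ has no shared block and both varieties violate $\mu$, so they change only exponents in $w$. If $\mu$ holds, they preserve interlacing, and all interlaced tails give equivalent identities. In either case the changes of tail are immaterial.

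Let $B_\X$ be the set of $j\in\mathbb Z/m\mathbb Z$ for which $\tau_j[w]$ fails in $\X$. It is invariant under adding $m(\X)$, and membership depends only on the subgroup generated by $j$. Let $j\in B_\X$. Since each $\tau_\pi[w]$ holds, every prime divisor of $m$ divides $j$ to a smaller power than it divides $m(\X)$. So adding a multiple of $m(\X)$ to $j$ does not change that subgroup.

Hence $B_\X\cap B_\Y$ is invariant under adding $m(\X)$ and $m(\Y)$. By Lemma~\ref{twist}(ii), the words with these tails, with $y$ before $z$ and with twist in $B_\X\cap B_\Y$ form a set stable for both varieties.
\end{proof}

\begin{proposition}
The interval $[\M,\K_n]$ is distributive.
\end{proposition}

\begin{proof}
In $\K_n$ non-first occurrences commute, and $u^n$ may be inserted wherever each letter of $u$ has already occurred twice. Put
\[
\delta_k(a):\ x^{n+a}y_kx^nb_k\e x^ny_kx^{n+a}b_k,\qquad b_k=y_{k-1}y_k^n\,y_{k-2}y_{k-1}^n\cdots y_0y_1^n.
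\]
Let $m_k(\X)$ be the least $a>0$ for which this holds in $\X$.

\emph{Step 1.} In any context, shifting $x^a$ across the first occurrence of a letter $y$ of depth $k$ is equivalent to $\delta_k(a)$.

To derive $\delta_k(a)$, retain $x$ and a chain $y=y_k,\dots,y_0$ witnessing the depth. Successively multiply $y_{k-1},\dots,y_0$ by powers of earlier letters to normalize the exponents between first occurrences.

Conversely, suppose $y$ has depth at least $k$. Put $u_k=y$, and let $u_{i-1}$ be the shortest following factor by whose end each letter of $u_i$ has occurred twice. Letters first occurring in $u_i$ have depth at least $i$, so this is possible down to $u_0$. The substitution $y_i\mapsto u_i$ gives the shift. In particular $m_{k+1}$ divides $m_k$.

If the depth is infinite, the process ends with a factor $u$ that begins with $y$ and may be replaced by $u^{n+1}y^n$. Then $y$ is pumpable by \eqref{com}, and all shifts hold.

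\emph{Step 2.} If $m_k(\X)>1$, then $\X$ preserves the set of letters of depth $k$. It also preserves, modulo $m_k(\X)$, the number of occurrences of each letter before the first occurrence of any of them.

We induct on $k$; the case $k=0$ follows from Lemma~\ref{one}. Let $y$ have depth $k$, witnessed by $z$. In an equivalent word, the number of occurrences of $y$ before the first $z$ is $1$ modulo $m_{k-1}$. If it exceeded $1$, then $y^n$ could be inserted before the first $z$ in both words, since this insertion is the substitution $z\mapsto y^nz$. Projecting to the chain would make $y$ pumpable and give $\delta_k(1)$. So the depth is preserved.

For the counts, retain $x$ and the chain and multiply by $x^n$ on the left. By induction and Step~1, we can equalize the totals and all counts before $y_{k-1},\dots,y_0$. What remains is a shift across $y$, as required. It follows that each $m_k$ is a homomorphism to the divisor lattice of $n$.

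\emph{Step 3.} Call $(x,y)$ \emph{admissible} for a word if $\X$ allows $x^n$ to be inserted before the first $y$. This depends only on the class of the word. Consider the substitutions $y\mapsto x^{n+1}yx^{n-1}$ for admissible pairs, and right multiplications by multiple letters. They preserve admissibility, and their $n$th powers fix the class. So they leave the set of admissible pairs unchanged.

Modulo $\K_n$, a step by $x^2\e x^3$ is a composite of these operations. Hence, if $\X^\circ$ satisfies $u\e v$, then $\X$ satisfies $\psi(u)\e v$ for such a composite $\psi$.

Suppose also that $u,v$ have the same totals modulo the period and the same invariants from Step~2. By Step~1, a substitution fixes the class unless $y$ has a depth $k$ with $m_k>1$. Insert $x^n$ for all remaining pairs. The operations then just shift exponents, and the hypothesis makes each total shift a multiple of the relevant modulus. So $\X$ satisfies $u\e v$. Thus $\X$ is determined by $\X^\circ$, its period and the numbers $m_k$.

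\emph{Step 4.} It remains to show that $\X\mapsto\X^\circ$ preserves joins. It suffices that the identities in Proposition~\ref{known}(ii), with inserted squares replaced by $n$th powers, pass from $\X^\circ$ to $\X$. For insertions this is the invariance of admissibility.

Consider $xyw\e yxw$, with $x,y$ of depth $k$. If $m_k>1$, then $\psi$ must change the count of $x$ before $y$, so $(x,y)$ is admissible. The insertion changes the depth of $x$, contrary to Step~2. Thus $m_k=1$, the remaining invariants agree, and Step~3 applies.
\end{proof}

\begin{proposition}\label{last}
If $\V\supseteq\M$ satisfies \textup{(d)}, then $[\M,\V]$ lies in the lattice variety generated by $M_3$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{local} and~\ref{profiles}, a variety $\X\in[\M,\V]$ is determined by four kinds of data:
\begin{itemize}
\item its identities $x^a\e x^b$;
\item for each $N$, the partition it induces on the words $x^atx^{N-a}$;
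\item which identities $p\e p^-$ it satisfies;
\item which identities $s(w)$ it satisfies.
\end{itemize}
We show that each gives a homomorphism. Only meets need attention, and the first kind was treated in Lemma~\ref{interval}.

For the second kind, a deduction can leave and re-enter degree $N$ only through free words. So the partition for a meet is the join of the partitions. There are at most three $\V$-classes in each degree, so the image embeds in $M_3$.

For the third kind, suppose $p\e p^-$ fails. By Lemma~\ref{profiles}, the normal forms that reach $p$ under iteration of $q\mapsto q^-$ determine a stable set, which does not depend on $\X$.

For the fourth kind we use the following claim.

\emph{If the $\X$-class of a profile is larger than its $\V$-class, then the profile is mobile in $\X$.}

Given the claim, let $s(w)$ fail in $\X$ and $\Y$. Both preserve the $\V$-classes of the profiles of $w$. By Lemma~\ref{local}, both preserve the $\V$-class of $w^{xy}$, so $s(w)$ fails in $\X\wedge\Y$.

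To prove the claim, note that mobility is a property of $\X$-classes. By Lemma~\ref{profiles}, we need only treat the sides of a cut identity, or of an identity $p\e p^-$, that holds in $\X$ but not in $\V$. We may assume that they are not free. In degrees two and three, (d4) applies. In degree $N\ge4$, non-freeness forces row~1 or~2, and forces $xyx$ to be an isoterm for $\V$.

For a word $w$ with three occurrences of $x$, let $\hat w$ result from replacing the last one by $x^{N-2}$. Modulo the base, a profile identity of degree three implies its hatted version. By Lemma~\ref{profiles}, this need only be checked for the base, the tests and $x^3t\e tx^3$, where it follows by multiplication.

Let $y$ occur twice, in different blocks. If $\V$ satisfies $w\e w^{xy}$, then it satisfies $\hat w\e\hat w^{xy}$, and likewise for the other order. Indeed, at each occurrence of $y$, (d1) gives $xyx\e x^2y$ or $xyx\e yx^2$. So $x^ay\e yx^a$ implies the same identity for larger $a$.

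Consequently, for a test $\xi$ of degree three, a deduction of $s(w)$ in $\V\{\xi\}$ lifts to a deduction of $s(\hat w)$ in $\V\{\hat\xi\}$. The deduction can be kept in degree three: it could leave only at a $\V$-free profile, where both orders are already equivalent.

By (d4) and Lemma~\ref{profiles}(ii), this settles cut identities, row~1, and rank three in row~2. It also settles row~2 if $xtx^2$ is not an isoterm for $\V$. In that case $\V$ satisfies $q\e q^-$ whenever the last exponent of $q$ exceeds $1$, so we can descend to rank three.

Finally, consider row~2 with $p$ of rank $j>3$ and $xtx^2$ an isoterm. The test $\xi\colon xtxsx\e xtx^2s$ fails in $\V$, since it implies $p\e p^-$. In $\V\{\xi\}$, the first two occurrences of $x$ in its sides keep their blocks.

Given $w$ with profile $p$, keep $x$ in its last two occupied blocks and in one more. Choose them to include the block, if there is one, in which (d1) does not already interchange $x$ and $y$. Replace the other occurrences of $x$ by new simple letters, take the lifted deduction, and substitute $x$ back. These occurrences precede the second retained one throughout. So every step by $\hat\xi$ becomes a step by $p\e p^-$, and $s(w)$ holds in $\X$.
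\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The lattice is Arguesian in case (a) and distributive in cases (b) and (c). In case (d), it lies in the variety generated by the Arguesian lattice $M_3$.

If $M(x^2y,yx^2)\notin\V$ in case (d), then two of $x^2y$, $xyx$, $yx^2$ are equivalent. Each degree then has at most two classes of words $x^atx^{N-a}$, so all factors in Proposition~\ref{last} are distributive. Conversely, $M(x^2y,yx^2)$ generates a non-distributive variety~\cite[Proposition~3.1]{GL}.
\end{proof}

\end{document}
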